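\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Eh}{L}
\DeclareMathOperator*{\Res}{Res}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\tD{\widetilde D}
\def\tV{\widetilde V}
\def\chit{\chi_{\mathrm{top}}}
\def\chio{\chi^{\mathrm{orb}}}
\newcommand{\up}[1]{\lceil #1\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

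\title[Numerical Adjunction Formulas in every dimension]
{Numerical Adjunction Formulas in Every Dimension and Lattice Points in Rational Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quotient singularity, Milnor fiber, adjoint module, Ehrhart quasi-polynomial}
\subjclass[2020]{32S05, 32S55, 14C40, 52B20, 11F20}

\begin{document}

\begin{abstract}
We express the Ehrhart quasi-polynomial of the simplex $\{x\geq0,\ \sum w_ix_i=1\}$, in any dimension and for arbitrary weights, through two invariants $\delta$ and $\kappa$ of freely chosen hypersurface germs on the singularities of the weighted projective space. This rests on an identity $\Delta=\delta-\kappa$ for the Riemann--Roch correction term of a $\Q$-Cartier divisor on a normal variety. For isolated singularities $\delta$ is read from the Milnor fiber, and in the log terminal case it is a topological invariant exactly up to dimension three. We also obtain a Numerical Adjunction Formula for all reduced weighted projective hypersurfaces.
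\end{abstract}

\maketitle

\section{Introduction}

The lattice points of a rational polytope are counted by a Riemann--Roch formula on a singular toric variety, and the singularities are responsible for the periodic part of the count. Our aim is to describe this part, in every dimension, by invariants of hypersurface germs, and to relate it to adjunction on weighted projective spaces.

Let $n\geq2$ and let $w=(w_0,\dots,w_n)$ be positive integers with greatest common divisor $1$. They need not be pairwise coprime. Put $|w|=\sum w_i$ and
\[
\Eh_w(d):=\#\{x\in\Z_{\geq0}^{n+1}\mid \textstyle\sum w_ix_i=d\}=h^0(\PP^n_w;\cO(d)).
\]
This is the Ehrhart quasi-polynomial of the simplex $\{x\geq0,\ \sum w_ix_i=1\}$. The \emph{virtual genus} $g_{w,k}$ is the polynomial in $k$ that agrees with $\Eh_w(k-|w|)$ at the positive common multiples of the weights. For pairwise coprime weights it is
\begin{equation}\label{eq-genus}
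g_{w,k}=(-1)^n+\Res_{t=0}\frac{e^{kt}-1}{\prod_{i=0}^n(e^{w_it}-1)},
\end{equation}
and \eqref{eq-genus-general} gives it in general.

For $n=2$ and pairwise coprime weights, Cogolludo-Agust\'in, Mart\'in-Morales and Ortigas-Galindo \cite{CMO16} proved that
\begin{equation}\label{eq-plane}
\Eh_w(d)=g_{w,d+|w|}-\sum_{P\in\Sing(\PP^2_w)}\Delta_P(d+|w|),\qquad \Delta_P(k)=\delta_P(f)-\kappa_P(f).
\end{equation}
Here $f$ is any reduced curve germ of class $k$ at $P$, the number $\delta_P(f)$ comes from its Milnor fiber \cite{CMO14}, and $\kappa_P(f)$ counts adjunction conditions. The term $\Delta_P$ is an instance of Blache's correction term for normal surfaces \cite{Blache}. It was later computed from generic curves in \cite{CM}. The second identity in \eqref{eq-plane} was extended to rational surface singularities in \cite{CLMN}, and planes with non-coprime weights were treated in \cite{MM}. All these results concern surfaces.

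In higher dimension the correction terms are known as sums over roots of unity, by work of Sylvester \cite{Sylvester}, Kawasaki \cite{Kawasaki} and Reid \cite{Reid}; see also \cite{BDR,BRZ}. We claim no novelty for those sums. Our contribution is the second half of \eqref{eq-plane}, namely their expression by invariants of an arbitrary hypersurface germ.

In \S\ref{sec-local} we attach three invariants to a divisor $D$ on a normal variety: an intersection number $\delta(D)$ on an embedded resolution, a measure $\kappa(D)$ of the adjunction conditions, and the correction term $\Delta(D)$. They are rational numbers if the singular set of the pair is compact, and Laurent series in a variable $t$ if the pair is quasi-homogeneous. We write $\delta(f)$ and $\kappa(f)$ when $D$ is defined by $f$.

For $\emptyset\neq I\subset\{0,\dots,n\}$ put $w_I=\gcd(w_i\mid i\in I)$. Let $X_I$ be the quotient of the affine space with coordinates $x_j$, $j\notin I$, by the group $\mu_{w_I}$ of roots of unity, acting by $x_j\mapsto\zeta^{w_j}x_j$. It is graded by $\deg x_j=w_j$. This is the transversal type of $\PP^n_w$ along the torus orbit given by the face $I$ of the simplex.

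\begin{thm}\label{thm-ehrhart}
Let $d\geq0$ and $k=d+|w|$. For each $I$ with $w_I>1$, choose any non-zero quasi-homogeneous polynomial $f_I$ in the variables $x_j$, $j\notin I$, of degree $k_I\equiv k\bmod w_I$. Then
\[
\Eh_w(d)=g_{w,k}-\sum_{w_I>1}(-1)^{|I|-1}\Res_{t=0}
\frac{w_I\,e^{(k-k_I)t}\big(\delta(f_I)-\kappa(f_I)\big)}{\prod_{i\in I}(e^{w_it}-1)}.
\]
If the weights are pairwise coprime, then
\[
\Eh_w(d)=g_{w,k}-\sum_{P\in\Sing(\PP^n_w)}\big(\delta(f_P)-\kappa(f_P)\big)
\]
for any germs $f_P$ of class $k$ with an isolated singularity, quasi-homogeneous or not.
\end{thm}

The residues cannot be replaced by periodic numbers. If two weights have a common factor, then $\prod(1-z^{w_i})^{-1}$ has a multiple pole at some $z\neq1$, so $\Eh_w$ is at unbounded distance from every polynomial.

The theorem rests on a local statement. Call $(X,D)$ an \emph{isolated pair} if $(X,0)$ is a normal germ of dimension $n\geq2$, $D$ is a reduced $\Q$-Cartier divisor through $0$, and both are smooth outside $0$. Such a pair has a Milnor fiber $F$, and $D$ has a resolution $\tD$ (see \S\ref{sec-milnor}). Put $m=n-1$. The degree $m$ part of the Todd class of the dual of a vector bundle with Chern classes $c_i$ is
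\[
\frac{B_m}{m!}\,c_m+R_m(c_1,\dots,c_{m-1}),\qquad\text{where}\quad \frac{x}{e^x-1}=\sum_j B_j\frac{x^j}{j!}.
\]

\begin{thm}\label{thm-local}
Let $D$ be an effective $\Q$-Cartier $\Q$-divisor on a normal variety $X$. If the singular set of the pair is compact, or the pair is quasi-homogeneous, then
\[
\Delta(D)=\delta(D)-\kappa(D).
\]
For an isolated pair the following also hold.
\begin{enumerate}
\item $\Delta(D)$ depends only on the local class of $D$, and $\delta(D)$ is $(-1)^m$ times the Todd number of a rational cycle obtained by gluing $F$ to $\tD$.
\item Let $X=\C^n/G$, where $G\subset\mathrm{GL}_n(\C)$ is finite and acts freely outside $0$. Let $D$ be defined by a germ $f$ with $f\circ\gamma=\theta(\gamma)f$ for $\gamma\in G$. Then
\begin{equation}\label{eq-laufer}
\frac1{|G|}\sum_{\gamma\neq1}\frac{1-\theta(\gamma)}{\det(\gamma-1)}
=\underbrace{\frac{B_m}{m!}\big(\chio(F)-\chit(\tD)\big)-R_m[\tD]}_{\delta(D)}-\kappa(D).
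\end{equation}
For $n\geq3$, $\kappa(D)$ is the geometric genus of $D$.
\end{enumerate}
\end{thm}

For $n=2,3,4$, respectively, the expression for $\delta$ in \eqref{eq-laufer} reads
\begin{equation}\label{eq-low}
2\delta=\chit(\tD)-\chio(F),\quad 12\delta=\chio(F)-\chit(\tD)-K_{\tD}^2,\quad 24\delta=c_1c_2[\tD].
\end{equation}
For a curve, $\chit(\tD)$ is the number of branches, so the first equation is the definition used in \cite{CMO14,CMO16}. For trivial $G$, \eqref{eq-laufer} goes back to Milnor ($n=2$), Laufer \cite{Laufer} ($n=3$) and Looijenga \cite{Looijenga}. We take from \cite{Laufer,Looijenga} the idea of comparing characteristic numbers of a Milnor fiber and of a resolution. Obtaining correction terms by rounding on a resolution follows \cite{Reid,Blache}.

The Numerical Adjunction Formula of \cite{CMO16} extends as well. Recall that every weighted projective space is isomorphic to a well-formed one, that is, one in which any $n$ of the weights have no common factor \cite{Dolgachev}.

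\begin{thm}[Numerical Adjunction Formula]\label{thm-adj}
Let $V$ be a reduced hypersurface of degree $d>0$ in a well-formed $\PP^n_w$. Let $\tV$ be a resolution of $V$ and $p_a(\tV)=(-1)^{n-1}(\chi(\cO_{\tV})-1)$. Then
\[
h^0(\PP^n_w;\cO(d-|w|))=p_a(\tV)+\sum_Z\kappa_Z(V),
\]
where $Z$ runs over the connected components of $\Sing(V)\cup\Sing(\PP^n_w)$.
\end{thm}

Proposition~\ref{prop-global} gives a version for every normal projective variety, and hence for every rational polytope.

On surfaces $\delta$ is a topological invariant, and one would like this to hold in all dimensions. It does not, and we find the exact range. Two isolated pairs have the same \emph{topological type} if there is a homeomorphism of links $(\partial X,\partial D)\to(\partial X',\partial D')$ preserving both orientations.

\begin{thm}\label{thm-top}
Among isolated pairs with $X$ log terminal of dimension $n$, the topological type determines $\delta$ if and only if $n\leq3$. For every $n\geq4$ there are counterexamples given by coordinate hyperplanes in quotients $\C^n/\mu_3$.
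\end{thm}

Thus, on a fixed isolated log terminal threefold singularity, the geometric genus of $D$ is determined by its class and the topological type of the pair. This is a three-dimensional counterpart of the main result of \cite{CLMN}. Two questions are left open. For non-isolated singularities we have no description of $\delta$ by Milnor fibers, and we do not decide whether $\kappa$ is topological for $n\geq4$.

The tools are collected in \S\ref{sec-prelim}. In \S\ref{sec-local} we define the local invariants and prove Theorems~\ref{thm-local} and~\ref{thm-top}. After an example with non-coprime weights in \S\ref{sec-example}, Theorems~\ref{thm-ehrhart} and~\ref{thm-adj} are proved in \S\ref{sec-proofs}.

\section{Definitions and Preliminaries}\label{sec-prelim}

\subsection{Pairs and resolutions}
Spaces are complex algebraic or analytic, and $X$ is normal. Let $\Sigma\supset\Sing X$ be a nowhere dense closed subvariety. A \emph{resolution along $\Sigma$} is a projective morphism $\pi:Y\to X$, with $Y$ smooth, which is an isomorphism over $X\setminus\Sigma$ and for which $\pi^{-1}(\Sigma)$ is a simple normal crossing divisor.

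\begin{dfn}
Let $D$ be an effective $\Q$-Cartier $\Q$-divisor and put $V=\lfloor D\rfloor_{\mathrm{red}}$, so that $V=D$ when $D$ is reduced. The \emph{singular set} of the pair is
\[
\Sigma(D)=\Sing X\cup\Sing V\cup\Supp(D-V).
\]
A resolution along $\Sigma\supset\Sigma(D)$ is \emph{embedded} if the strict transform $\tV$ is smooth and $\tV\cup\pi^{-1}(\Sigma)$ has simple normal crossings. We then write $\pi^*D=\tV+E$. The $\Q$-divisor $E$ is effective and supported on $\pi^{-1}(\Sigma)$.
\end{dfn}

Such resolutions exist by Hironaka's theorem, and they can be taken equivariant.

\subsection{Riemann--Roch and vanishing}
Put $\td^\vee(Y)=\td(T^*Y)=e^{K_Y}\td(Y)$. We treat two settings at once.

\smallskip
\noindent\textbf{(C)} \emph{The set $\Sigma$ is compact.} Then $\chi$ is the Euler characteristic of coherent sheaves with compact support. If $A$ and $B$ are $\Q$-divisors with $A-B$ supported on $\pi^{-1}(\Sigma)$, then $\int_Y(e^A-e^B)\alpha$ means the value of $\frac{e^A-e^B}{A-B}\,\alpha$ on the compact cycle $A-B$.

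\smallskip
\noindent\textbf{(G)} \emph{The pair is quasi-homogeneous.} This means that $X=\Spec\bigoplus_{j\geq0}S_j$ with $S_0=\C$, and that $rD=\dv(s)$ for some $r\geq1$ and some homogeneous $s$. We put $\deg D=(\deg s)/r$, and we take $\Sigma$ and $\pi$ compatible with the $\C^*$-action. For an equivariant coherent sheaf $\mathcal G$ we set
\[
\chi(\mathcal G)=\sum_{i,j}(-1)^i\dim H^i(\mathcal G)_j\,e^{-jt}.
\]
This is a rational function of $e^{-t}$, which we expand at $t=0$. Characteristic classes are equivariant, and $\int_Y\alpha$ is the sum of $\int_P\alpha/c_{\mathrm{top}}(N_P)$ over the components $P$ of the fixed locus, which is compact. The equivariant class of $\pi^*D$ is $(\deg D)\,t$.

\smallskip
In both settings, if $A\geq B$ are integral divisors (invariant in case (G)) with $A-B$ supported on $\pi^{-1}(\Sigma)$, then
\begin{equation}\label{eq-RR}
\chi\big(\omega_Y(A)/\omega_Y(B)\big)=\int_Y(e^A-e^B)\td^\vee(Y).
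\end{equation}
In case (C), remove one component of $A-B$ at a time and apply Hirzebruch--Riemann--Roch on it. In case (G), the Lefschetz formula \cite{Thomason} gives more precisely $\chi(\omega_Y(A))=\int_Ye^A\td^\vee(Y)$.

We also use the relative Kawamata--Viehweg theorem (\cite[Theorem 1-2-3]{KMM}, and \cite{Nakayama} for analytic spaces). If the fractional part of $\pi^*D$ has simple normal crossing support, it gives the first of the equalities
\begin{equation}\label{eq-van}
R^i\pi_*\omega_Y(\up{\pi^*D})=0,\qquad R^i\pi_*\omega_Y(\tV)=0\qquad(i>0).
\end{equation}
The second holds for embedded resolutions. It follows from Grauert--Riemenschneider vanishing for $Y$ and $\tV$ and the sequence $0\to\omega_Y\to\omega_Y(\tV)\to\omega_{\tV}\to0$.

\subsection{Dedekind sums}
For $\zeta\in U:=\bigcup_i\mu_{w_i}$ consider the polynomial in $k$
\[
W_\zeta(k)=\Res_{t=0}\frac{e^{kt}}{\prod_{i=0}^n(\zeta^{w_i}e^{w_it}-1)}.
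\]

\begin{lemma}[Sylvester \cite{Sylvester}]\label{lem-sylv}
For $k>0$ one has $\Eh_w(k-|w|)=\sum_{\zeta\in U}\zeta^kW_\zeta(k)$. Hence $g_{w,k}=\sum_{\zeta\in U}W_\zeta(k)$. Moreover $g_{w,0}=(-1)^n$.
\end{lemma}

\begin{proof}
Apply the residue theorem to $z^{-k-1}\prod_i\frac{z^{w_i}}{1-z^{w_i}}\,dz$. The substitution $z=\zeta^{-1}e^{-t}$ shows that the residue at $\zeta^{-1}$ is $-\zeta^kW_\zeta(k)$. The residues at $0$ and $\infty$ are $\Eh_w(k-|w|)$ and $0$ if $k>0$. They are $0$ and $(-1)^n$ if $k=0$.
\end{proof}

To $X_I$ we attach the following generating series of Fourier--Dedekind sums, which depends only on $k$ modulo $w_I$:
\[
\Delta_I(k;t):=\frac1{w_I}\sum_{\zeta\in\mu_{w_I}}\frac{1-\zeta^k}{\prod_{j\notin I}(\zeta^{w_j}e^{w_jt}-1)}.
\]

\section{Local invariants of divisors on normal singularities}\label{sec-local}

\subsection{Adjoint modules and the correction term}

\begin{dfn}\label{def-inv}
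In either setting, and for an embedded resolution $\pi$, put
\begin{align*}
\delta(D)&=\int_Y\big(e^{\pi^*D}-e^{\tV}\big)\td^\vee(Y),\qquad
\kappa(D)=\chi\left(\frac{\omega_X(\up D)}{\pi_*\omega_Y(\tV)}\right),\\
\Delta(D)&=\int_Y\big(e^{\pi^*D}-e^{\up{\pi^*D}}\big)\td^\vee(Y)
-\chi\left(\frac{\omega_X(\up D)}{\pi_*\omega_Y(\up{\pi^*D})}\right).
\end{align*}
The definition of $\Delta(D)$ makes sense for any resolution along a set $\Sigma$ that contains $\Sing X$ and the support of the fractional part of $D$, and we allow all such resolutions. In case (C) the three numbers are sums of contributions $\delta_Z$, $\kappa_Z$, $\Delta_Z$ from the connected components $Z$ of $\Sigma$.
\end{dfn}

\begin{lemma}\label{lem-indep}
The invariants $\kappa(D)$ and $\Delta(D)$ do not depend on the resolution. In case {\rm(C)}, $\Delta(D)$ is unchanged by adding a principal divisor to $D$. In case {\rm(G)}, with $k=\deg D$,
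\begin{equation}\label{eq-graded}
\Delta(D)=e^{kt}\chi(\pi_*\omega_Y)-\chi(\omega_X(\up D)).
\end{equation}
\end{lemma}

\begin{proof}
Any two resolutions are dominated by a third, so we compare $Y$ with a higher model $\sigma:Y'\to Y$. Since $\tV$ is smooth, $\sigma_*\omega_{Y'}(\tV')=\omega_Y(\tV)$. This settles $\kappa$.

In case (G), the Lefschetz formula and \eqref{eq-van} give \eqref{eq-graded}, and $\pi_*\omega_Y$ does not depend on $\pi$.

In case (C), put $A=\pi^*D$, $N=\up A$ and $B=N-A$. The divisor $B$ has simple normal crossing support and coefficients in $[0,1)$, so its multiplier ideal is trivial. This means that $\sigma_*\omega_{Y'}(\up{\sigma^*A})=\omega_Y(N)$. Thus the second term of $\Delta(D)$ is the same on $Y$ and $Y'$.

By \eqref{eq-van}, both sheaves in the inclusion $\omega_{Y'}(\up{\sigma^*A})\subset\omega_{Y'}(\sigma^*N)$ have derived direct image $\omega_Y(N)$, so their quotient has $\chi=0$. By \eqref{eq-RR}, we may therefore replace $\up{\sigma^*A}$ by $\sigma^*N$ in the first term. It remains to show that
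\[
\int_{Y'}\big(e^{\sigma^*(N-B)}-e^{\sigma^*N}\big)\td^\vee(Y')=\int_Y\big(e^{N-B}-e^N\big)\td^\vee(Y).
\]
Fix $N$, and let $B$ vary among the $\Q$-divisors supported on $\pi^{-1}(\Sigma)$. For effective integral $B$ the equality follows from \eqref{eq-RR}, the projection formula and $R\sigma_*\omega_{Y'}=\omega_Y$. Both sides are polynomials in the coefficients of $B$, so it holds for all $B$.

Finally, adding a principal divisor to $D$ changes $A$ and $\up A$ by the same principal divisor. This affects neither term of $\Delta(D)$.
\end{proof}

\begin{prop}\label{prop-identity}
In both settings $\Delta(D)=\delta(D)-\kappa(D)$. In particular, $\delta(D)$ does not depend on the resolution.
\end{prop}

\begin{proof}
Put $A=\pi^*D$. Then $\up A-\tV=\up E$ is effective and supported on $\pi^{-1}(\Sigma)$. By \eqref{eq-RR} and \eqref{eq-van},
\begin{align*}
\delta(D)-\int_Y\big(e^A-e^{\up A}\big)\td^\vee(Y)
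&=\chi\left(\frac{\omega_Y(\up A)}{\omega_Y(\tV)}\right)
=\chi\left(\frac{\pi_*\omega_Y(\up A)}{\pi_*\omega_Y(\tV)}\right)\\
&=\kappa(D)-\chi\left(\frac{\omega_X(\up D)}{\pi_*\omega_Y(\up A)}\right).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem-kappa}
Let $(X,D)$ be an isolated pair where $X$ has a rational singularity, and write $\tD$ for $\tV$. Since $X$ is Cohen--Macaulay, $\omega_X(D)/\omega_X=\omega_D$. Also $\pi_*\omega_Y=\omega_X$ and $R^1\pi_*\omega_Y=0$. Taking residues gives
\[
\kappa(D)=\dim\,\omega_D/\pi_*\omega_{\tD}.
\]
For $n\geq3$ the sections of $\omega_D$ are the holomorphic top-degree forms on $D\setminus\{0\}$, so this is the geometric genus of $D$. For a curve on a cyclic quotient surface, $\pi_*\omega_Y(\tD)$ is the module $\mathcal M^{\mathrm{nul}}_D$ of \cite{CMO16}, so $\kappa$ is the invariant defined there.
\end{remark}

Now let $G\subset\mathrm{GL}_c(\C)$ be any finite group, possibly with reflections, and let $X=\C^c/G$. A non-zero $f$ with $f\circ\gamma=\theta(\gamma)f$ for all $\gamma\in G$ defines the $\Q$-divisor $D=\frac1{|G|}\dv(f^{|G|})$ on $X$.

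\begin{lemma}\label{lem-quot}
Suppose that $G$ commutes with a diagonal matrix $W$ of positive integer weights, and that $f$ is quasi-homogeneous of degree $k$ for these weights. Then, in setting {\rm(G)},
\[
\Delta(D)=\frac{e^{kt}}{|G|}\sum_{\gamma\in G}\frac{1-\theta(\gamma)}{\det(\gamma e^{tW}-1)}.
\]
In particular, on $X_I$ one has $\delta(f)-\kappa(f)=e^{kt}\Delta_I(k;t)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the module of polynomial $c$-forms on $\C^c$. We claim that
\[
\omega_X(\up D)=(f^{-1}\Omega)^G.
\]
Both modules are reflexive, so we check this at a general point of a divisor. There the quotient map is $u=x^\ell$ in a transversal coordinate, $f$ is $x^a$ times a unit, and $D$ has coefficient $a/\ell$. The form $u^j\,du/u=\ell x^{\ell j}dx/x$ lies in the right-hand module if and only if $j>-a/\ell$. This is equivalent to $j-1\geq-\up{a/\ell}$, which proves the claim.

Quotient singularities are rational, so $\pi_*\omega_Y=\omega_X=\Omega^G$. The graded trace of $(\gamma^{-1})^*$ is $1/\det(\gamma e^{tW}-1)$ on $\Omega$, and $\theta(\gamma)e^{kt}/\det(\gamma e^{tW}-1)$ on $f^{-1}\Omega$. Average over $G$ and apply \eqref{eq-graded}. The last assertion then follows from Proposition~\ref{prop-identity}.
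\end{proof}

\subsection{The \texorpdfstring{$\delta$}{delta} invariant and the Milnor fiber}\label{sec-milnor}

Let $(X,D)$ be an isolated pair, $m=n-1$, and $rD=\dv(s)$. Represent $X$ by its intersection with a small closed ball. Fix an embedded resolution along $\{0\}$ and regard $s$ as a function on $Y$. For $0<\varepsilon\ll1$ put
\[
F=s^{-1}(\varepsilon),\qquad C=\partial X\cap s^{-1}([0,\varepsilon]),\qquad M=F\cup C\cup\tD\subset Y.
\]
We call $F$ the \emph{Milnor fiber} and set $\chio(F)=\chit(F)/r$.

Near a point of $D\setminus\{0\}$ one has $s=y^r$, where $y$ is a coordinate. Hence the level sets of $s$ form a non-singular foliation near $F\cup C$, transverse to $\partial X$, and $C$ is the mapping cylinder of an $r$-sheeted covering $\partial F\to\partial D$. The tangent bundle of this foliation and $T\tD$ glue to a subbundle $T_M\subset TY|_M$ of rank $m$. Orienting $C$ as a collar of $F$, we obtain a rational cycle
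\[
[M]=\tfrac1r[F\cup C]-[\tD]\in H_{2m}(M;\Q).
\]

\begin{prop}\label{prop-milnor}
For every isolated pair, $\delta(D)=\langle\td(T_M^*),[M]\rangle$.
\end{prop}

\begin{proof}
The semianalytic chain $s^{-1}([0,\varepsilon])\subset Y$ has boundary $[F\cup C]-[\dv(s)]$, and $\dv(s)=r\tD+rE$. Therefore $[M]=[E]$ in $H_{2m}(Y;\Q)$.

Consider the line bundle $N=TY|_M/T_M$. On $F\cup C$, the expression $(ds)^r/s^{r-1}$ is a nowhere vanishing section of $N^{-r}$, since near $\partial D$ it equals $r^r(dy)^r$. Near a point of $\tD$ write $s=y^ru$, where $y$ and $u$ are local equations of $\tD$ and $rE$. Then $r^ru\,(dy)^r$ is a well-defined section of $N^{-r}|_{\tD}$, and its divisor is $rE|_{\tD}$. The two sections agree on $\partial D$. Together they trivialize $N^{-r}\otimes\cO_Y(-rE)|_M$, so $c_1(N)=-E|_M$ in rational cohomology. It follows that
\[
\td(T_M^*)=\Big(\td^\vee(Y)\,\frac{1-e^{-E}}{E}\Big)\Big|_M,\qquad
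\langle\td(T_M^*),[M]\rangle=\int_Y(1-e^{-E})\td^\vee(Y).
\]
The last integral is $\delta(D)$, because $\pi^*D=\tD+E$ vanishes in $H^2(Y;\Q)$.
\end{proof}

Assume now that
\begin{equation}\label{eq-flat}
c_i(X\setminus\{0\})=0\ \text{ in rational cohomology, for } 0<i<m.
\end{equation}
This holds for quotient singularities, since a finite cover of $X\setminus\{0\}$ has trivial tangent bundle. It also holds if $n\leq3$ and $K_X$ is $\Q$-Cartier.

The bundle $N$ is torsion on $F\cup C$. So for $0<i<m$ the class $c_i(T_M)$ vanishes there, and it lifts to $H^{2i}(M,F\cup C;\Q)=H^{2i}(\tD,\partial D;\Q)$. A product of at least two such lifts does not depend on the choices. This defines the number $R_m[\tD]$, since every monomial of $R_m$ has at least two factors. For $m=2$, $c_1^2[\tD]=K_{\tD}^2$ is the square of the rational canonical cycle.

\begin{cor}\label{cor-euler}
If \eqref{eq-flat} holds, then $\delta(D)=\frac{B_m}{m!}\big(\chio(F)-\chit(\tD)\big)-R_m[\tD]$.
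\end{cor}

\begin{proof}
The image of $[M]$ in $H_{2m}(\tD,\partial D;\Q)$ is $-[\tD]$. Hence $R_m$ takes the value $-R_m[\tD]$ on $[M]$.

By transversality, the outward normal of $\partial X$ projects to a nowhere vanishing section of $T_M$ over $C$. This section points outward along both $\partial F$ and $\partial D$. The Poincar\'e--Hopf theorem gives $\langle c_m(T_M),[M]\rangle=\frac1r\chit(F)-\chit(\tD)$. Now apply Proposition~\ref{prop-milnor}.
\end{proof}

If $X=\C^n/G$ and $D$ is defined by $f$, one can take $s=f^{|G|}$. The preimage of $F$ in $\C^n$ consists of $|G|$ copies of the Milnor fiber of $f$. Thus $\chio(F)=(1+(-1)^m\mu(f))/|G|$, where $\mu(f)$ is the Milnor number.

\begin{proof}[Proof of Theorem~\ref{thm-local}]
The main identity is Proposition~\ref{prop-identity}. Part (1) follows from Lemma~\ref{lem-indep} and Proposition~\ref{prop-milnor}.

For (2), let $f_0$ be the lowest homogeneous part of $f$, and let $D_0$ be its divisor on $X$. The function $f/f_0$ is invariant, so $\Delta(D)=\Delta(D_0)$. Compute $\Delta(D_0)$ on a $\C^*$-equivariant resolution along $\{0\}$. Both settings apply to it. In Definition~\ref{def-inv} the integral is then taken over a compact cycle, and the quotient module has finite length. So the number given by (C) is the value at $t=0$ of the series given by (G). By Lemma~\ref{lem-quot}, this value is the left-hand side of \eqref{eq-laufer}. Corollary~\ref{cor-euler} and Remark~\ref{rem-kappa} finish the proof.
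\end{proof}

\subsection{Topological invariance}

\begin{proof}[Proof of Theorem~\ref{thm-top}]
Let $n\leq3$. Since $K_X$ is $\Q$-Cartier, \eqref{eq-flat} holds, and $\delta$ is given by \eqref{eq-low}.

For $n=2$, $\chit(\tD)$ is the number of components of $\partial D$. For $n=3$, the sum $\chit(\tD)+K_{\tD}^2$ is unchanged by blowing up points. It is therefore determined by the minimal good resolution graph of the normalization of $D$. By Neumann's theorem \cite{Neumann}, this graph is determined by the oriented manifold $\partial D$.

It remains to treat $\chio(F)$. Consider the exact sequence, with rational coefficients,
\[
H^1(Y)\to H^1(\partial X)\to H^2(Y,\partial X)\to H^2(Y).
\]
The first group vanishes because log terminal singularities are rational. The last map is injective because the exceptional divisors are numerically independent. So $H^1(\partial X;\Q)=0$. Consequently the class of $s/|s|$ in $H^1(\partial X\setminus\partial D;\Z)$ is the only one with value $r$ on every oriented meridian of $\partial D$. If we use the same $r$ for two pairs of the same topological type, the homeomorphism preserves this class. By the Milnor--L\^e fibration theorem \cite{Le,Durfee}, the associated $\Z$-covering is homotopy equivalent to $F$. Thus $\chio(F)$, and hence $\delta$, is a topological invariant.

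Now let $n\geq4$. For $b\in\{1,2\}^m$ let $X_b=\C^n/\mu_3$ with weights $(1,b_1,\dots,b_m)$. Let $D_b$ be the image of the hyperplane on which the first coordinate vanishes. It is a quotient singularity, so $\kappa(D_b)=0$. Then \eqref{eq-laufer} gives
\[
\delta(D_b)=-\frac13\sum_{\zeta^3=1,\ \zeta\neq1}\ \prod_{j=1}^m\frac1{\zeta^{b_j}-1}.
\]
Using $(\zeta-1)(\zeta^2-1)=3$ and $(\zeta-1)^2=-3\zeta$, one finds
\[
\begin{array}{c|cc|cc}
b&(1,1,1)&(2,2,1)&(1,1,1,1)&(2,2,1,1)\\ \hline
\delta(D_b)&0&1/9&1/27&-2/27
\end{array}
\]
Appending $(1,2)$ to $b$ divides $\delta$ by $3$. So for every $m\geq3$ there are $b=(1,1,b_3,\dots,b_m)$ and $b'=(2,2,b_3,\dots,b_m)$ with $\delta(D_b)\neq\delta(D_{b'})$. Complex conjugation of the second and third coordinates intertwines the two actions. It preserves the unit sphere, the hyperplane and both orientations. Hence the two pairs have the same topological type.
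\end{proof}

\subsection{Generic germs}
On a cyclic quotient surface, a generic curve with $b$ branches has $\kappa=b-1$ \cite{CM}. We give the analogue in higher dimension; see \cite{NS} for lattice point formulas for the geometric genus of Newton non-degenerate divisors.

Let $X=\C^n/\mu_r$ be an isolated singularity with $n\geq3$, and let $k\not\equiv0\bmod r$. Let $\cO(k)$ be the module of germs with $f\circ\zeta=\zeta^kf$. A \emph{generic germ} of class $k$ is a general linear combination of a finite system of monomial generators of $\cO(k)$.

\begin{prop}\label{prop-generic}
A generic germ $f$ defines an isolated pair, and $\kappa(f)=h^{n-2}(\cO_\Gamma)$, where $\Gamma\subset\tD$ is the reduced exceptional divisor. In particular, for $n=3$,
\[
\Delta(D)=\tfrac1{12}\big(\chio(F)-\chit(\tD)-K_{\tD}^2\big)-h^1(\cO_\Gamma),
\]
and all the terms on the right are topological.
\end{prop}

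\begin{proof}
The sheaf $\cO(k)$ is invertible outside $0$. Choose a resolution along $\{0\}$ on which its pull-back modulo torsion is invertible. By Bertini's theorem, this is an embedded resolution of the divisor $D$ of $f$, so $(X,D)$ is an isolated pair. Moreover, $f$ has the least order among the elements of $\cO(k)$ along each exceptional divisor.

Every section of $\omega_X(D)$ has the form
\[
\frac hf\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n},\qquad h\in\cO(k).
\]
The factor $h/f$ has no pole along an exceptional divisor, and a product of logarithmic differentials has at most simple poles. Taking residues, we get $\omega_D\subset\pi_*\omega_{\tD}(\Gamma)$. The opposite inclusion holds because $\omega_D$ contains all holomorphic top-degree forms on $D\setminus\{0\}$. Since $R^1\pi_*\omega_{\tD}=0$, Remark~\ref{rem-kappa} and Serre duality give $\kappa(f)=h^0(\omega_\Gamma)=h^{n-2}(\cO_\Gamma)$. For $n=3$ this is the sum of the genera of the exceptional curves plus the first Betti number of the dual graph.
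\end{proof}

Together with Theorem~\ref{thm-ehrhart}, this expresses the periodic part of $\Eh_w$, for a tetrahedron with pairwise coprime weights, by the Milnor numbers and resolution graphs of at most four surface germs.

\section{An introductory example}\label{sec-example}

Take $w=(1,1,2,2)$, so that $\PP^3_w$ is singular along a line, and put $k=d+6$. A direct count gives
\[
\Eh_w(d)=\begin{cases}(k-2)(k-3)(k-4)/24&\text{if $k$ is even,}\\ (k-1)(k-3)(k-5)/24&\text{if $k$ is odd.}\end{cases}
\]
The first polynomial is $g_{w,k}$. For odd $k$ the correction is therefore $(k-3)/8$, which is unbounded. Let us recover it from a curve germ.

The sets with $w_I>1$ are $\{2\}$, $\{3\}$ and $\{2,3\}$. By Lemma~\ref{lem-quot} they give the same residue in Theorem~\ref{thm-ehrhart}, with signs $+,+,-$. So it suffices to consider $X_{\{2,3\}}=\C^2/\{\pm1\}$.

Take $f=x_0$. It defines a smooth curve, and $\kappa(f)=0$. The minimal resolution has one exceptional curve $P\cong\PP^1$, which is the fixed locus, and $E=\frac12P$. Let $h$ be the class of a point of $P$. The equivariant classes of $P$, $\pi^*D$ and $\tD$ restrict on $P$ to $2t-2h$, $t$ and $h$. Thus
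\[
\delta(f)=\int_P\frac{(e^t-e^h)(1-h)}{e^{2t-2h}-1}=\int_P\frac1{e^{t-h}+1}=\frac{e^t}{(e^t+1)^2}.
\]
The resulting correction is the expected one:
\[
\Res_{t=0}\frac{2e^{(k-1)t}\,\delta(f)}{(e^{2t}-1)^2}=\Res_{t=0}\frac{1+(k-3)t}{8t^2}=\frac{k-3}8.
\]

\section{Proof of the main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-ehrhart}]
By Lemma~\ref{lem-sylv},
\[
g_{w,k}-\Eh_w(d)=\sum_{\zeta\in U}(1-\zeta^k)W_\zeta(k).
\]
Since $\bigcap_{i\in I}\mu_{w_i}=\mu_{w_I}$, inclusion--exclusion turns the right-hand side into
\[
\sum_{I\neq\emptyset}(-1)^{|I|-1}\sum_{\zeta\in\mu_{w_I}}(1-\zeta^k)W_\zeta(k).
\]
The sets with $w_I=1$ contribute nothing. For $\zeta\in\mu_{w_I}$ and $i\in I$ one has $\zeta^{w_i}=1$, so the inner sum equals
\begin{equation}\label{eq-face}
\Res_{t=0}\frac{w_I\,e^{kt}\Delta_I(k;t)}{\prod_{i\in I}(e^{w_it}-1)}.
\end{equation}
By Lemma~\ref{lem-quot},
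\[
\Delta_I(k;t)=\Delta_I(k_I;t)=e^{-k_It}\big(\delta(f_I)-\kappa(f_I)\big).
\]
This proves the first formula. Polynomials $f_I$ as in the statement exist, because $w_I$ and the $w_j$ with $j\notin I$ have no common factor.

If the weights are pairwise coprime, only the sets $I=\{i\}$ with $w_i>1$ occur, and they correspond to the singular points $P$. The group $\mu_{w_i}$ acts freely outside the origin. So $\Delta_I(k;t)$ is regular at $t=0$, and \eqref{eq-face} equals $\Delta_I(k;0)$. By Theorem~\ref{thm-local}(2), this number is $\delta(f_P)-\kappa(f_P)$.
\end{proof}

The virtual genus is itself determined by the local terms. Indeed, $\sum_{j=0}^{w_I-1}(1-\zeta^j)=w_I$ for $1\neq\zeta\in\mu_{w_I}$. Applying the same inclusion--exclusion to $g_{w,k}-g_{w,0}$ gives
\begin{multline}\label{eq-genus-general}
g_{w,k}=(-1)^n+\Res_{t=0}\frac{e^{kt}-1}{\prod_{i=0}^n(e^{w_it}-1)}\\
+\sum_{w_I>1}(-1)^{|I|-1}\Res_{t=0}\frac{(e^{kt}-1)\sum_{j=0}^{w_I-1}\Delta_I(j;t)}{\prod_{i\in I}(e^{w_it}-1)}.
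\end{multline}
For pairwise coprime weights the last sum vanishes, which gives \eqref{eq-genus}.

\begin{prop}\label{prop-global}
Let $D$ be an effective $\Q$-Cartier $\Q$-divisor on a normal projective variety $X$, and put $g(D)=\int_Ye^{\pi^*D}\td^\vee(Y)$ for an embedded resolution. Then
\begin{align*}
\chi(\omega_X(\up D))&=g(D)-\sum_Z\big(\delta_Z(D)-\kappa_Z(D)\big)\\
&=\chi(\omega_Y)+\chi(\omega_{\tV})+\sum_Z\kappa_Z(D),
\end{align*}
where $Z$ runs over the connected components of $\Sigma(D)$.
\end{prop}

\begin{proof}
Hirzebruch--Riemann--Roch on $Y$ gives
\[
g(D)-\delta(D)=\chi(\omega_Y(\tV))=\chi(\omega_Y)+\chi(\omega_{\tV}).
\]
By \eqref{eq-van}, $\chi(\omega_Y(\tV))=\chi(\pi_*\omega_Y(\tV))=\chi(\omega_X(\up D))-\kappa(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-adj}]
Apply Proposition~\ref{prop-global} to $X=\PP^n_w$ and $D=V$. The sheaf $\omega_X(V)=\cO(d-|w|)$ has no higher cohomology for $d>0$ \cite{Dolgachev}. Since $Y$ is rational, $\chi(\omega_Y)=(-1)^n$. By Serre duality, $\chi(\omega_{\tV})=(-1)^{n-1}\chi(\cO_{\tV})$, and this does not depend on the resolution of $V$. These two terms add up to $p_a(\tV)$.
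\end{proof}

\begin{remark}
The arithmetic genus cannot be replaced by the geometric genus. For the cone in $\PP^3$ over a smooth plane cubic one has $h^0(\cO(-1))=0$, $\kappa=1$ and $p_a(\tV)=-1$.
\end{remark}

\begin{remark}
Let $\mathcal P$ be a full-dimensional rational polytope, with toric variety $X$ and ample $\Q$-divisor $D_{\mathcal P}$. By toric vanishing and duality \cite[Chapter 9]{CLS}, $\chi(\omega_X(\up{jD_{\mathcal P}}))$ is the number of interior lattice points of $j\mathcal P$ for $j\geq1$. If $j\mathcal P$ contains a lattice point, then $jD_{\mathcal P}$ is linearly equivalent to an effective $\Q$-divisor $D$. For any such $D$, Proposition~\ref{prop-global} writes this number as the polynomial $g(jD_{\mathcal P})$ in $j$ minus a sum of terms $\delta_Z-\kappa_Z$.
\end{remark}

\begin{example}
Let $w=(2,3,5,7)$ and $d\equiv6\bmod210$, so that $k=d+17\equiv23$. At each singular point a coordinate has class $k$. It defines a cyclic quotient surface $D$, so $\kappa=0$, and $\chio(F)=1/w_i$. The second formula in \eqref{eq-low} gives $\delta$ from the Hirzebruch--Jung chain of $D$:
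\[
\begin{array}{c|c|c|c|c|c}
w_i&f&\text{chain}&\chit(\tD)&K_{\tD}^2&\delta\\ \hline
2&x_1&(2)&2&0&-1/8\\
3&x_0&(2,2)&3&0&-2/9\\
5&x_1&(5)&2&-9/5&0\\
7&x_0&(2,4)&3&-8/7&-1/7
\end{array}
\]
By Theorem~\ref{thm-ehrhart} and \eqref{eq-genus},
\[
\Eh_w(d)=\frac{k(2k^2-51k+390)}{2520}-1+\frac18+\frac29+\frac17.
\]
For $d=6$ this equals $2$, in agreement with the two partitions $2+2+2$ and $3+3$.
\end{example}

\end{document}
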